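\documentclass[11pt]{article}
\usepackage{amssymb,latexsym,amsmath,amsthm}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\def\beq{\begin{equation}}
\def\eeq{\end{equation}}
\def\eps{\varepsilon}
\def\RR{\mathbb{R}}
\def\cO{\mathcal{O}}
\def\cL{\mathcal{L}}
\def\cH{\mathcal{H}}
\def\cE{\mathcal{E}}
\def\cX{\mathcal{X}}
\def\cP{\mathcal{P}}
\def\al{\alpha}
\def\be{\beta}
\def\de{\delta}
\def\ga{\gamma}
\def\la{\lambda}
\def\La{\Lambda}
\def\om{\omega}
\def\Om{\Omega}
\def\si{\sigma}
\def\hsi{\hat{\sigma}}
\def\vp{\varphi}
\def\Va{V_\ast}

\begin{document}

\title{Stable slow pulses and fronts with prescribed dynamics in singularly perturbed 2-component reaction-diffusion equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
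\maketitle

\begin{abstract}
A pattern in a singularly perturbed reaction-diffusion system is called slow if it has no spikes or sharp layers and stays near one normally hyperbolic slow manifold. In a 2-component system, its profile is at leading order that of a scalar equation, in which pulses are unstable and bistable fronts settle down to a constant speed. We show that this puts almost no restriction on its behavior in time. Every flow without rest points on a closed manifold of any dimension occurs -- up to a rescaling of time and an arbitrarily small $C^r$ error -- as the dynamics of a nonlinearly stable family of slow pulses, with the width of the pulse as a prescribed function on the manifold. For a single slow front the same holds for every flow, with the speed as prescribed function. In particular, stable slow pulses exist, and they may oscillate periodically or chaotically. The systems consist of an Allen-Cahn equation that is weakly coupled to one relaxation variable. Their reaction terms are polynomials that do not depend on the small parameter, and the results include the limit in which the relaxation variable does not diffuse. The proof unfolds a zero eigenvalue of high multiplicity and stabilizes the width of the pulse by a parametric resonance inside one of its flanks.
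\end{abstract}

\section{Introduction}
\label{s:Intro}

This paper concerns the behavior in time of a single pulse or front in the singularly perturbed system
\beq
\label{e:RDE}
\left\{
\begin{array}{rcrcl}
\tau U_t &=& \eps^2 U_{xx} & + & F(U,V)\\
V_t &=& V_{xx} & + & G(U,V)
\end{array}
\right.
\eeq
in which $U$ and $V$ are real, $x \in \RR$ is the slow spatial variable, $\tau > 0$ and $0 \leq \eps \ll 1$. Most of the literature on (\ref{e:RDE}) deals with patterns in which $U$ has a spike or a layer of width $\cO(\eps)$ -- see \cite{NM89,Vee15,VD13} for oscillating examples. In \cite{Doe22}, Doelman initiated the study of {\it slow} patterns. These remain close to one branch $U = f(V)$ of $\{F = 0\}$ on which $F_U < 0$, so that their profiles are at leading order stationary solutions of
\beq
\label{e:scalar}
V_t = V_{xx} + G(f(V),V).
\eeq
In a bistable scalar equation, stationary pulses are unstable and fronts converge to a uniformly traveling wave \cite{FM77}. However, (\ref{e:scalar}) does in general not govern the stability problem when $f' \not\equiv 0$, and the theme of \cite{Doe22} is how far slow patterns can depart from scalar behavior. It is shown there that slow fronts may bifurcate and that pulses close to a fixed homoclinic solution of (\ref{e:scalar}) are unstable. Much of the analysis is then devoted to nearly heteroclinic pulses -- two fronts a large distance apart -- as candidates for stability (Remark \ref{r:Doe}). This leads to two basic questions. Can a slow pulse be stable? And which dynamics can stable slow patterns have?

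We answer the first question affirmatively and show that the answer to the second is: essentially all. Let $Q$ be a vector field without zeroes on a closed manifold $M$, and let $\vp$ be a function on $M$. We construct a system of the form
\beq
\label{e:FG}
F(U,V) = a(V)(V-U), \; \; a > 0, \qquad G(U,V) = V - V^3 + \mbox{a $C^1$-small term},
\eeq
that has, for all small $\eps$, an exponentially attracting family of slow pulses parameterized by $M$ and by position. The pulses evolve according to $Q$ and their width varies as $\vp$, with errors as small as we please (Theorem \ref{t:main}(i)). The simplest case $M = S^1$ gives an orbitally stable breathing pulse, and an Anosov flow gives a chaotic one. For fronts, $Q$ is arbitrary and $\vp$ prescribes the speed (Theorem \ref{t:main}(ii)). Thus, a stable bistable front in a homogeneous medium need not have a speed, nor even a direction, of propagation (Corollary \ref{c:main}). Note that $U$ does not activate itself in (\ref{e:FG}) and that $\{U=V\}$ is the only slow manifold: the usual mechanism behind stable spikes and layers is absent.

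The reason that 2 components suffice is that $V$ is a coordinate along a monotone front. A $V$-dependent coefficient therefore acts as a spatial heterogeneity that travels with the front, and the values of $U$ at different levels of $V$ act as separate internal variables. We use these to create a zero eigenvalue of arbitrary multiplicity $N+1$, with all other spectrum stable (Lemma \ref{l:spec}). The speed of the front then satisfies a scalar ODE of order $N$. We cannot prescribe all terms in this ODE, but we can prescribe those that contain in total less than $N/2$ derivatives (Lemma \ref{l:onto}). Since $N$ is free, that turns out to be enough.

Pulses present an additional obstacle. The two flanks attract each other, which gives a destabilizing term that is linear in the deviation of the width. The reaction terms have no access to this deviation, since a flank only senses its own speed and the derivatives of that speed. In our reduced equations this rules out any exponentially stable steady state (section \ref{ss:Obs}). Nevertheless, as long as the pulse keeps changing, the effective coefficient of the destabilizing term can be given any value by a resonance mechanism (Lemma \ref{l:ODE}).

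The results are stated in section \ref{s:Results}. We construct the reduced flows in section \ref{s:ODE}, study the spectral problem in section \ref{s:Spec}, and connect the two in section \ref{s:Red}.

\begin{remark}
\label{r:Doe}
\rm
Sufficient conditions for the spectral stability of steady nearly heteroclinic pulses are formulated in Theorem 3.11(ii) and Corollary 3.12 of \cite{Doe22} (arXiv version). They do not appear to provide examples. In the notation of that paper, they require $\hat{N}_{2\la\la} > 0$ together with $(\la_0^\ast)'(\rho) < (\la_0^\ast)'(0) = 1/\tau$ for $\rho > 0$, whereas second order perturbation theory gives $\tau^2 \|v_{\ast,X}\|_2^2 \, (\la_0^\ast)''(0) = 2 \hat{N}_{2\la\la}$ when $(\la_0^\ast)'(0) = 1/\tau$. We make no use of this observation. For $\eps = 0$ and bounded convex domains, the instability of regular stationary patterns is established in \cite{CMKS22}. The stable FitzHugh-Nagumo pulse \cite{Jon84} also has $F_U < 0$, but it travels so fast that $U - f(V)$ is of order 1: it is not slow in the present sense.
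\end{remark}

\begin{remark}
\label{r:lit}
\rm
The closest earlier work on complex front dynamics is \cite{CDHR15,CHIR19,CHR24}, where a sharp Allen-Cahn front is coupled to $N$ additional components. This yields a scalar ODE of order at most $N$ for the speed, and chaos through a Shil'nikov bifurcation is established in \cite{CHR24} for $N=3$, i.e. for 4 components. We take from these papers the idea of unfolding a long Jordan chain at the translational eigenvalue. Here, the length of the chain is independent of the number of components. The realization of prescribed vector fields on invariant manifolds of parabolic equations goes back to Pol\'a\v{c}ik, see \cite{Pol92,PR95}, who used $x$-dependent scalar equations on higher-dimensional domains. Vakulenko \cite{Vak00,Vak18} obtained attracting realizations in systems, using many components or spatially inhomogeneous terms. Circle flows are realized by scalar fronts in periodic media in \cite{DLX26}. Chaotically oscillating spikes in a 2-component system were observed numerically in \cite{VD13}. We are not aware of an earlier proof of stable chaotic behavior of a single pulse or front in a system of the form (\ref{e:RDE}).
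\end{remark}

\section{Existence and stability}
\label{s:Results}

We write $W = (U,V)$ and $H^k = H^k(\RR;\RR^2)$, with norm $\|\cdot\|_k$. The leading order front and pulse profiles are
\beq
\label{d:profiles}
\Va(x) = \tanh (x/\sqrt{2}), \qquad V_\ell(x) = \Va(x+\ell) + \Va(\ell - x) - 1,
\eeq
and we measure the width of a pulse by $\mathcal{W}(W) = \frac14 \int_\RR (1+V)^2 \, dx$.

\begin{theorem}
\label{t:main}
Let $Q$ be a smooth vector field and $\vp$ a smooth function on a closed manifold $M$ of positive dimension. Let $\tau, \eta > 0$ and an integer $r \geq 1$ be given, and consider one of the following cases.

{\bf (i) Pulses.} $Q$ has no zeroes, and $V_0 = V_\ell$ for a suitable $\ell > 1/\eta$.
\\
{\bf (ii) Fronts.} $Q$ is arbitrary, and $V_0 = \Va$.

Set $W_0 = (V_0,V_0)$. There are constants $\de, \mu, \eps_0 > 0$, a polynomial $a(V) > 0$ and a polynomial $G(U,V)$ with $\|G - (V-V^3)\|_{C^1([-2,2]^2)} < \eta$, such that (\ref{e:RDE}) with $F = a(V)(V-U)$ has the following properties for every $\eps \in [0,\eps_0]$.

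{\bf Existence.} There are a $C^r$ map $m \mapsto W_m$ from $M$ to $W_0 + H^2$ with $\|W_m - W_0\|_4 < \eta$, a $C^r$ vector field $Q_\eps$ and a $C^r$ function $c_\eps$ on $M$, such that $(m,\xi) \mapsto W_m(\cdot - \xi)$ is injective on $M \times \RR$ and $W_{m(t)}(x - \xi(t))$ solves (\ref{e:RDE}) whenever
\beq
\label{e:mxi}
\dot{m} = \de \, Q_\eps(m), \qquad \dot{\xi} = c_\eps(m).
\eeq
Moreover, $\|Q_\eps - Q\|_{C^r} < \eta$ and $\|\vp_\eps - \vp\|_{C^r} < \eta$, where
\[
\vp_\eps(m) = \frac{\de}{\mu}\left(\mathcal{W}(W_m) - \mathcal{W}(W_0)\right) \; \; \mbox{in case (i)}, \qquad \vp_\eps(m) = \frac{c_\eps(m)}{\mu} \; \; \mbox{in case (ii)}.
\]
{\bf Stability.} There are $C, \ga > 0$ with the following property. If the $H^2$-distance $d_0$ from $W(\cdot,0)$ to the family $\{W_m(\cdot - \xi)\}$ is sufficiently small, then the solution $W$ exists for all $t \geq 0$, and there is a solution of (\ref{e:mxi}) such that
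\[
\|W(\cdot,t) - W_{m(t)}(\cdot - \xi(t))\|_2 \leq C d_0 \, e^{-\ga t} \quad \mbox{for all } t \geq 0.
\]
\end{theorem}

Note that the patterns are indeed slow: they lie within $\cO(\eta)$ of $\{U=V\}$, and their derivatives are bounded uniformly in $\eps$. Note also that every property of the flow of $Q$ that survives $C^r$-small perturbations is inherited by (\ref{e:RDE}). For instance, a front may move according to a Lorenz attractor. We make three other cases explicit.

\begin{corollary}
\label{c:main}
Each of the following occurs, for all sufficiently small $\eps \geq 0$, in a polynomial system of the form (\ref{e:RDE}), (\ref{e:FG}).
\\
{\bf (i)} A slow pulse with periodically oscillating width that is orbitally exponentially stable.
\\
{\bf (ii)} A stable family of slow pulses on which the dynamics, modulo translations, is a transitive Anosov flow, and thus has positive topological entropy.
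\\
{\bf (iii)} A stable family of slow fronts such that $\liminf_{t \to \infty} \xi(t)/t < 0 < \limsup_{t \to \infty} \xi(t)/t$ for a residual set of initial conditions in the family.
\end{corollary}

{\bf Proof of Corollary \ref{c:main}.} For (i), take $M = S^1$ and $\vp$ non-constant. For (ii) and (iii), let $Q$ generate the geodesic flow of a closed hyperbolic surface, so that $Q_\eps$ is transitive and Anosov for small $\eta$ by structural stability \cite{KH95}. For (iii), let $\vp = 1$ on one closed orbit and $\vp = -1$ on another. On their continuations we have $c_\eps > \mu/2$ and $c_\eps < -\mu/2$ respectively, and both have dense stable manifolds. Hence, for each $n$ and each sign, the set of $m(0)$ for which $\pm (\xi(t) - \xi(0)) > \mu t/4$ at some $t > n$ is open and dense. The intersection of these sets is residual. \hfill $\Box$

\section{The reduced flows}
\label{s:ODE}

Let $M, Q, \vp, r, \eta$ be fixed. We say that a $C^r$ vector field $\mathcal{Y}$ on an open subset of a Euclidean space {\it realizes} $(Q,\vp)$, with a $C^r$ function $o$ as observable, if there are a $C^r$ embedding $\iota$ of $M$ and a smooth map $\pi$ from a neighborhood of $\iota(M)$ to $M$, with $\pi \circ \iota = {\rm id}$, such that
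\[
\|(d\pi \, \mathcal{Y}) \circ \iota - Q\|_{C^r} + \|o \circ \iota - \vp\|_{C^r} < \eta
\]
and $\iota(M)$ is invariant and normally attracting. By the latter we mean that the linearized flow is $\cO(e^{-\ga t})$ on the normal bundle for $t \geq 0$, and $\cO(e^{\ga'|t|})$ on the tangent bundle for $t \in \RR$, with $0 \leq r\ga' < \ga$. We use two classical facts.

{\bf (F1)} Realization persists under $C^r$-small changes of $\mathcal{Y}$ and $o$ near $\iota(M)$, and $\iota(M)$ attracts a neighborhood exponentially and with asymptotic phase \cite{Fen71,HPS77}.
\\
{\bf (F2)} Consider a smooth system $\dot{y} = \mathcal{Y}(y,p,h)$, $h \dot{p} = \mathbb{H} p + \mathcal{Z}(y)$ with $\mathbb{H}$ a Hurwitz matrix. If its reduced flow ($h=0$) realizes $(Q,\vp)$, then so does the full system for small $h > 0$ \cite{Fen79}.

In this section, $D$ denotes the time derivative and $P[y]$ is short for $P(y, Dy, D^2y, \ldots)$. The {\it weight} of a monomial $D^{j_1}y \cdots D^{j_k}y$ is $j_1 + \ldots + j_k$. We will find in section \ref{s:Red} that the scaled speed $y$ of a front satisfies
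\beq
\label{e:redfront}
A(D) y = P[y],
\eeq
while the inward speeds $y^1, y^2$ of the two flanks of a pulse and the decrease $X$ of its width satisfy
\beq
\label{e:redpulse}
DX = y^1 + y^2, \qquad A(D) y^i = P[y^i] + \hsi X, \quad i = 1,2.
\eeq

\begin{lemma}
\label{l:ODE}
In each of the cases below there are an integer $\om \geq 1$, a monic real polynomial $A$ of degree $N = 2\om + 1$ and a polynomial $P$ whose monomials have weight at most $\om$, such that:
\\
{\bf (i)} if $Q$ has no zeroes, (\ref{e:redpulse}) realizes $(Q,\vp)$ with observable $X$, for some $\hsi > 0$;
\\
{\bf (ii)} for arbitrary $Q$, (\ref{e:redfront}) realizes $(Q,\vp)$ with observable $y$.
\end{lemma}

{\bf Proof.} In Steps 1--4 we obtain realizations with $A(D) = D^n$ and a smooth function $P$ of $y, \ldots, D^{n-1}y$, for some $n \geq 2$.

{\bf Step 1: a stabilizing feedback.} Suppose that $\iota = (\vp, Q\vp, \ldots, Q^{n-1}\vp)$ embeds $M$ in $\RR^n$. Let $\pi$ be a smooth left inverse, defined near $\iota(M)$, whose fibers are pieces of affine subspaces. For $Y = (y, \ldots, D^{n-1}y)$ we set $m = \pi(Y)$ and $\nu = Y - \iota(m)$, and we consider
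\beq
\label{e:control}
D^n y = (Q^n\vp)(m) + u.
\eeq
For $u = 0$, $\iota(M)$ is invariant and carries the flow $m_t$ of $Q$. The linearization of (\ref{e:control}) along an orbit is a scalar linear equation of order $n$ with input $u$, and is thus controllable on every time interval. So is its quotient by the tangent bundle of $\iota(M)$, which we write in an orthonormal frame as $D\nu = \mathbb{A}(t)\nu + {\bf b}(t) u$. With $\Sigma(t,s)$ the propagator of $\mathbb{A}$, we define as in \cite{Che79}
\[
\mathbb{W}(t) = \int_t^\infty e^{-2\ga(s-t)} \, \Sigma(t,s) {\bf b}(s) {\bf b}(s)^T \Sigma(t,s)^T \, ds.
\]
For large $\ga$, this is a positive definite form that depends only, and continuously, on $m_t$. It satisfies $D\mathbb{W} = \mathbb{A}\mathbb{W} + \mathbb{W}\mathbb{A}^T + 2\ga \mathbb{W} - {\bf b}{\bf b}^T$, so that the feedback $u = -{\bf b}^T \mathbb{W}^{-1} \nu$ gives
\[
D(\nu^T \mathbb{W}^{-1} \nu) \leq -2\ga \, \nu^T \mathbb{W}^{-1} \nu.
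\]
Hence, all feedbacks $u = k(m)\nu$ in a non-empty $C^0$-open set yield
\beq
\label{e:nudecay}
|\nu(t)| \leq C e^{-(\ga - 1)t} |\nu(0)|.
\eeq
We choose $\ga$ such that $\ga - 2$ exceeds $r$ times the growth rate of the tangent flow of $Q$, and we fix a smooth $k$ in this set.

{\bf Step 2: fronts.} By Theorem 3 of \cite{Tak81}, $\iota$ is an embedding for $n = 2\dim M + 1$ and a generic pair $(Q,\vp)$. After an arbitrarily small change of $(Q,\vp)$, Step 1 thus gives a realization by an equation $D^n y = P[y]$.

{\bf Step 3: the active flank of a pulse.} Now let $Q$ have no zeroes. We construct a realization, with observable $X$, by an equation
\beq
\label{e:oneflank}
D^{n+1}X = P(DX, \ldots, D^nX) + \hsi X, \qquad \hsi > 0.
\eeq
Let $n_0 = 2\dim M + 1$. Flow box coordinates show that the $n_0$ functionals $\vp \mapsto Q^j\vp(m) - Q^j\vp(m')$, $1 \leq j \leq n_0$, are independent if $m \neq m'$. The same holds for $\vp \mapsto d(Q^j\vp)(m)w$ if $w \neq 0$. By parametric transversality, we may therefore assume, after a small change of $\vp$, that $(Q\vp, \ldots, Q^{n_0}\vp)$ embeds $M$ in $\RR^{n_0}$. We apply Step 1 to $(X, DX, \ldots, D^{n_0}X)$, with $m$ determined from $(DX, \ldots, D^{n_0}X)$ by nearest point projection. Then $\nu = (\nu_0,\nu_1)$, where $\nu_0 = X - \vp(m)$ and neither $m$ nor $\nu_1$ depends on $X$ itself. The feedback is $k_0(m)\nu_0 + k_1(m)\nu_1$, and only its first term is incompatible with the form of (\ref{e:oneflank}).

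We replace this term by the output of a fast filter, in the spirit of vibrational control \cite{Mee80,MA04}. For a monic Hurwitz polynomial $B$ of degree $n_1$, $h > 0$ and a smooth function $c_h > 0$ on $M$, consider
\beq
\label{e:filter}
D^{n_0+1}X = (Q^{n_0+1}\vp)(m) + k_1(m)\nu_1 + c_h(m) \, p, \qquad B(hD) \, p = \frac{\nu_0}{c_h(m)}.
\eeq
The first equation defines $p$ as function of $DX, \ldots, D^{n_0+1}X$, and $D^jp$ equals $D^{n_0+1+j}X/c_h(m)$ plus a function of $DX, \ldots, D^{n_0+j}X$. Hence (\ref{e:filter}) is an equation of the form (\ref{e:oneflank}), with $n = n_0 + n_1$ and $\hsi = h^{-n_1}$. The manifold $\{\nu = 0, \, p = \ldots = D^{n_1-1}p = 0\}$ is invariant and carries the flow of $Q$, and $X = \vp(m)$ on it. Its normal linearization is
\beq
\label{e:normal}
D\nu = \mathbb{A}\nu + {\bf b}\left(k_1(m_t)\nu_1 + c_h(m_t)p\right), \qquad B(hD)p = \nu_0/c_h(m_t).
\eeq
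It remains to choose $B$ and $c_h$ such that (\ref{e:normal}) decays at rate $\ga - 2$.

Cover $M$ by finitely many flow boxes $\mathcal{U}_j$, each listed twice, with time coordinates $t_j$ (so $Qt_j = 1$). Take rationally independent $\Om_j > 0$, signs $s_j = \pm 1$, functions $f_j \in C_c^\infty(\mathcal{U}_j)$ and a small $\kappa > 0$, and set
\[
B(\la) = \prod_j \left(\la^2 + \Om_j^2 + \kappa^2 \left(\frac{\la}{\Om_j} + s_j\right)\right), \qquad c(m,\vartheta) = 1 + \kappa \sum_j f_j(m) \cos \vartheta_j.
\]
We define $c_h(m)$ by substituting $\vartheta_j = \Om_j t_j(m)/h$. Let $\mathcal{G}(s)$ be the exponentially decaying function with Laplace transform $1/B$, and let
\[
\Gamma(m,\vartheta) = c(m,\vartheta) \int_0^\infty \frac{\mathcal{G}(s)}{c(m,\vartheta - \Om s)} \, ds.
\]
Denoting the average over $\vartheta$ by $\langle \cdot \rangle$, and using that $c$ is even in each $\vartheta_j$, we find
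\[
\langle \Gamma \rangle = \frac{\langle 1/c \rangle}{B(0)} + \kappa \sum_j f_j \left\langle \frac{\cos \vartheta_j}{c} \right\rangle {\rm Re} \, \frac{1}{B(i\Om_j)}.
\]
As $\kappa \to 0$, we have $\langle \cos \vartheta_j/c \rangle = -\frac12 \kappa f_j + \cO(\kappa^2)$ and
\[
\kappa^2 \, {\rm Re} \, \frac{1}{B(i\Om_j)} \to r_j = \frac{s_j}{2\prod_{l \neq j}(\Om_l^2 - \Om_j^2)}, \qquad \mbox{so that} \qquad \langle \Gamma \rangle \to \prod_j \Om_j^{-2} - \frac12 \sum_j r_j f_j^2
\]
uniformly on $M$. We choose the $s_j$ such that the two copies of each box have $r_j$ of opposite signs. By a partition of unity, the limit can then be made to approximate any continuous function. We fix the $f_j$ and $\kappa$ such that $\langle \Gamma \rangle$ is so close to $k_0$ that the feedback $\langle \Gamma \rangle \nu_0 + k_1\nu_1$ satisfies (\ref{e:nudecay}).

Finally, we let $h \to 0$ on a fixed interval $[0,T]$. Set ${\bf p} = (p, hDp, \ldots, (hD)^{n_1-1}p)$ and assume $|\nu(0)| + |{\bf p}(0)| \leq 1$. All upcoming estimates are uniform in these data and in $m_0$. By variation of constants, there is a $\ga_1 > 0$ such that
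\[
p(t) = \int_0^{t/h} \mathcal{G}(s) \frac{\nu_0(t-hs)}{c_h(m_{t-hs})} \, ds + \cO(e^{-\ga_1 t/h}),
\]
and similarly for ${\bf p}$. By Gronwall's inequality, $\nu$, $D\nu$ and ${\bf p}$ are bounded independently of $h$. It follows that $|{\bf p}(T)| \leq C|\nu(T)| + o(1)$ and that $c_h p = \Gamma \nu_0 + o(1)$ in $L^1(0,T)$, with $\Gamma$ evaluated at $m_t$ and $\vartheta_j = \Om_j t_j(m_t)/h$. On every sufficiently short time interval, each phase on which $\Gamma$ depends is of the form $\Om_j t/h + {\rm const}$. Since the linear flow with frequencies $\Om_j$ is uniquely ergodic, $\int_0^t (\Gamma - \langle \Gamma \rangle) \to 0$ uniformly on $[0,T]$. Hence $\nu$ converges to the solution with feedback $\langle \Gamma \rangle \nu_0 + k_1\nu_1$, and
\[
|\nu(T)| + |{\bf p}(T)| \leq C e^{-(\ga-1)T} + o(1),
\]
with $C$ independent of $T$. For $T$ large and subsequently $h$ small, this is below $e^{-(\ga-2)T}$, as required.

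{\bf Step 4: the passive flank.} The function $P$ of Step 3 is only used near the image of $(Q\vp, \ldots, Q^n\vp)$. This image avoids the origin, because $(Q^2\vp, \ldots, Q^{n_0+1}\vp)$ is the derivative of an immersion in the direction $Q \neq 0$. On a fixed small ball around the origin, we may thus define $P$ by $D^n y - P[y] = (D + 1/h')^n y$. With $y^2 = (h')^n \hsi p$, system (\ref{e:redpulse}) with $A = D^n$ reads
\[
DX = y^1 + (h')^n \hsi p, \qquad D^n y^1 = P[y^1] + \hsi X, \qquad (1 + h'D)^n p = X.
\]
Its reduced flow is (\ref{e:oneflank}), so that (F2) applies for small $h' > 0$. Note that $(y^2, \ldots, D^{n-1}y^2) = \cO(h')$ indeed remains in the small ball.

{\bf Step 5: raising the order.} By (F1), we may replace $P$ by a polynomial, of degree $K \geq 1$ say. Its monomials have weight at most $\om = (n-1)K$. Let $N = 2\om + 1 > n$. By (F2), the realization persists if we replace $D^n$ by $D^n(1 + h''D)^{N-n}$ with $h'' > 0$ small. Dividing by $(h'')^{N-n}$ gives the lemma. \hfill $\Box$

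\section{The spectral problem}
\label{s:Spec}

From now on, $\om$, $N = 2\om+1$, $A$, $P$ and $K \geq \deg P$ are fixed. Let $q = \Va' > 0$ and $\cL = \partial_x^2 + 1 - 3\Va^2$. Recall that the spectrum of $\cL$ consists of the simple eigenvalue $0$, with eigenfunction $q$, and a subset of $(-\infty,-\frac32]$. We write $\langle \cdot,\cdot \rangle$ for the bilinear $L^2$ pairing. For $\theta > 0$ and smooth functions $\al \geq 1$ and $\be$, with $\al - 1$ and $\be$ supported in $(0,1)$, we consider the sectorial operator
\beq
\label{d:L}
L(u,v) = \left(\theta \al (v-u), \; \cL v + \theta \be (u-v)\right)
\eeq
on $L^2 \times L^2$. Eliminating $u$ from the eigenvalue problem gives
\beq
\label{d:T}
u - v = -\frac{\la v}{\la + \theta \al}, \qquad T(\la) v \stackrel{\rm def}{=} \cL v - \la \left(1 + \frac{\theta \be}{\la + \theta \al}\right) v = 0.
\eeq
For the adjoint problem we find $u = \theta \be v/(\la + \theta \al)$, and the same equation $T(\la)v = 0$. We fix a solution $v^0(x,\la)$ of $(\cL - \la)v = 0$ that decays as $x \to -\infty$, is analytic in $\la$ near $0$, real for real $\la$, and has $v^0(x,0) = q(x)$. By $v(x,\la)$ we denote the solution of $T(\la)v = 0$ that equals $v^0$ for $x \leq 0$. Note that $v(x,0) = q(x)$.

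\subsection{A zero eigenvalue of multiplicity $N+1$}

\begin{lemma}
\label{l:spec}
There are a function $\al$ and points $x_1, \ldots, x_{l_0} \in (0,1)$, with $\al = 1$ near each $x_l$, with the following property. For every sufficiently small $\theta > 0$ there is a continuous family $\be = \be_\de$, $0 \leq \de < \de_0(\theta)$, in a fixed bounded subset of a finite-dimensional subspace of $C_c^\infty(0,1)$, such that:
\\
{\bf (i)} the spectrum of $L$ in $\{{\rm Re}\,\la \geq -\theta/2\}$ consists of the roots of $\la \, \de^N A(\la/\de)$ -- read as $\la^{N+1}$ for $\de = 0$ -- with the same algebraic multiplicities and with geometric multiplicity 1;
\\
{\bf (ii)} no non-zero homogeneous polynomial of degree at most $K+1$ on $\RR^{\om+1}$ vanishes at all the jets $(v, \partial_\la v, \ldots, \partial_\la^\om v)(x_l,0)$, $l = 1, \ldots, l_0$.
\end{lemma}

{\bf Proof.} Let $l_0$ be the dimension of the space of polynomials of degree at most $K+1$ on $\RR^\om$. We place disjoint closed intervals in $(0,1)$, from left to right in the order
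\[
I_{1,1}, \ldots, I_{1,\om}, S_1, \; \ldots, \; I_{l_0,1}, \ldots, I_{l_0,\om}, S_{l_0}, \; I_1, \ldots, I_N,
\]
and let $x_l$ be the midpoint of $S_l$. We take $\al = j$ on $I_{l,j}$ and on $I_j$, and $\al = 1$ on $S_l$. Let $\chi_{l,j}, \chi_j \geq 0$ be smooth and supported in $I_{l,j}, I_j$, each with $\int \chi q^2 = \int q^2$, and set $\be = \sum b_j \chi_j + \sum b_{l,j} \chi_{l,j}$.

Write $\la = \theta \La$ with ${\rm Re}\,\La \geq -\frac12$. The potential $\theta \La \be/(\La + \al)$ in $T(\la)$ is uniformly $\cO(\theta)$, while $(\cL - \la)^{-1}$ is uniformly bounded on $q^\perp$. Hence $T(\la)$, compressed to $q^\perp$, is invertible, and there is a unique $v^\perp = \cO(\theta)$ in $q^\perp$ for which $T(\la)(q + v^\perp)$ is a multiple of $q$. In fact, $v^\perp = 0$ at $\la = 0$, and $T(\la)(q + v^\perp) = -\la E(\La) q$ with
\beq
\label{d:E}
E(\La) = 1 + \frac{1}{\int q^2} \int \frac{\be q (q + v^\perp)}{\La + \al} \, dx = 1 + \sum_j \frac{b_j}{\La + j} + \sum_{l,j} \frac{b_{l,j}}{\La + j} + \cO(\theta),
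\eeq
uniformly in the half-plane. The eliminations of $u$ and $v^\perp$ are Schur complements of invertible blocks that are analytic in $\la$. Therefore, the spectrum of $L$ in the half-plane consists of the zeroes of $\la E$, counted with multiplicity, and its eigenspaces are 1-dimensional.

The map $(b_j) \mapsto (1 + \sum_j b_j/(\La+j)) \prod_{j=1}^N (\La + j)$ is an affine bijection from $\RR^N$ onto the monic polynomials of degree $N$. Let $(b_j^0)$ correspond to $\La^N$. For $(\theta, b_{l,j}, b_j)$ near $(0,0,b_j^0)$, Rouch\'e's theorem shows that $E$ has exactly $N$ zeroes in the half-plane, all close to $0$. The monic real polynomial with these zeroes is analytic in all parameters, also at $\theta = 0$. By the implicit function theorem, for all small $\theta$ and $b_{l,j}$ we can choose $(b_j)$ such that it equals any given monic real polynomial near $\La^N$. The choice $(\de/\theta)^N A(\theta \La/\de)$ gives (i).

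For (ii), let $t_l \in \RR^\om$ consist of the coefficients of $\La, \ldots, \La^\om$ in $v(x_l,\theta \La)/q(x_l)$. By the order of the intervals, $t_l$ depends only on the $b_{l',j}$ with $l' \leq l$, and not on the $b_j$. When all $b_{l',j}$ vanish, variation of constants gives
\[
\frac{\partial v(x_l,\theta \La)}{\partial b_{l,j}} = \frac{\theta \La}{\La + j} K_{l,j}(\theta \La), \qquad K_{l,j}(0) = q(x_l) \int \chi_{l,j}(y) q(y)^2 \int_y^{x_l} \frac{dx}{q(x)^2} \, dy > 0,
\]
with analytic functions $K_{l,j}$ that do not depend on $\theta$. As $\theta \to 0$, the matrix $\theta^{-1} \partial t_l/\partial b_{l,\cdot}$ thus converges, up to non-zero factors in its rows and columns, to the Vandermonde matrix $(j^{-k})_{j,k=1}^\om$. For small $\theta > 0$, the map $(b_{l,j}) \mapsto (t_1, \ldots, t_{l_0})$ is therefore a local diffeomorphism at $0$. The configurations $(t_1, \ldots, t_{l_0})$ on which some non-zero polynomial of degree at most $K+1$ vanishes form a proper algebraic subset. We choose small $b_{l,j}$ that avoid it, which gives (ii). \hfill $\Box$

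Let $I - \Pi$ be the spectral projection onto these $N+1$ eigenvalues. We define functionals $z_j = \langle \Psi_j, \cdot \rangle$ by
\[
z_0(Z) = -\frac{\langle (0,q), (I - \Pi)Z \rangle}{\int q^2}, \qquad z_j = z_0 \circ L^j, \quad j = 1, \ldots, N.
\]
For $\de = 0$, $L$ acts on the spectral subspace as one Jordan block, and $z_0$ does not vanish on its eigenvector $(q,q)$. Hence $z_0, \ldots, z_N$ are coordinates on this subspace for small $\de$. Let $\Phi_0 = -(q,q), \Phi_1, \ldots, \Phi_N$ be the dual basis. By the Cayley-Hamilton theorem, $Z_t = LZ$ induces
\beq
\label{d:J}
\dot{z}_0 = z_1, \qquad \dot{z} = J_\de z, \qquad z = (z_1, \ldots, z_N),
\eeq
where $J_\de$ is the companion matrix of $\de^N A(\la/\de)$. In particular, $(J_\de z)_j = z_{j+1}$ for $j < N$.

The functions $\Phi_j, \Psi_j$ are smooth and depend continuously on $\de$. Their $u$-components are determined algebraically by their $v$-components, and outside $(0,1)$ the latter solve a system $\cL {\bf v} = \mathbb{J}_\de {\bf v}$ with a constant matrix $\mathbb{J}_\de$ that has a nilpotent limit. Thus, for every $\kappa < \sqrt{2}$ and $k \geq 0$,
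\beq
\label{e:tails}
|\partial_x^k \Phi_j(x)| + |\partial_x^k \Psi_j(x)| \leq C e^{-\kappa |x|},
\eeq
uniformly for small $\de$. We write $\psi_j$ for the $v$-component of $\Psi_j$ and $w_j$ for the difference $u - v$ of the components of $\Phi_j$. Note that $w_0 = 0$.

Now let $\de = 0$. Then $\sum_j \la^j \Phi_j$ and $\sum_j \la^{N-j}\Psi_j$ solve the eigenvalue problem and its adjoint modulo $\la^{N+1}$. A solution of $\cL v = 0$ that decays at $-\infty$ is a multiple of $q$. By induction on the order in $\la$, the $v$-components of both sums are therefore power series in $\la$ times $v(x,\la)$. By (\ref{d:T}), we find for $x$ near the points $x_l$,
\beq
\label{e:generating}
\sum_{j=1}^N \la^{j-1} w_j(x) = C_1(\la) v(x,\la), \qquad \sum_{j=1}^N \la^{N-j} \psi_j(x) = C_2(\la) v(x,\la) \qquad {\rm mod} \; \la^N,
\eeq
with $C_1(0), C_2(0) \neq 0$. Moreover,
\beq
\label{e:sign}
\psi_N = C_2(0) q \; \; \mbox{on } \RR, \quad \mbox{with} \; \; C_2(0) < 0.
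\eeq
To see the sign, note that $(\la - L)^{-1}(0,q) = \la^{-N-1} \langle \psi_N, q \rangle \Phi_0 + \cO(\la^{-N})$. On the other hand, its $v$-component is $(q + v^\perp)/(\la E)$, and $E > 0$ for $\la > 0$, since it has no zeroes there and is close to $1$ for large $\la$.

\subsection{The nonlinear terms}

We will add a term $\sum_{k=0}^K h_k(x)(u-v)^k$ to the $v$-equation, with ${\bf h} = (h_0, \ldots, h_K)$ smooth and supported in small neighborhoods of the points $x_l$. Its leading order contribution to $\dot{z}_j$ is
\beq
\label{d:X}
\cX_j(z) = \sum_{k=0}^K \int \psi_j(x) h_k(x) \Big(\sum_{i=1}^N z_i w_i(x)\Big)^k dx.
\eeq
To move these terms into the last equation, we set $\mathcal{D} = (J_\de z) \cdot \nabla_z$ and
\beq
\label{d:Y}
Y_1 = 0, \qquad Y_{j+1} = \mathcal{D}Y_j + \cX_j \; \; (1 \leq j \leq N), \qquad \cP_\de[{\bf h}] = Y_{N+1} - (J_\de Y)_N,
\eeq
where $Y = (Y_1, \ldots, Y_N)$. Thus $\cP_\de[{\bf h}]$ is a polynomial in $z$ of degree at most $K$. It is linear in ${\bf h}$ and continuous in $\de$. We give $z_j$ weight $j-1$.

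\begin{lemma}
\label{l:onto}
For small $\de > 0$ there is an ${\bf h} = \cO(\de^{\om+1})$, in a fixed finite-dimensional space, such that
\beq
\label{e:onto}
\cP_\de[{\bf h}](y_1, \de y_2, \ldots, \de^{N-1}y_N) = \de^N P(y_1, \ldots, y_N) + \cO(\de^{N+1})
\eeq
as polynomials in $y$.
\end{lemma}

{\bf Proof.} We first show that ${\bf h} \mapsto \cP_0[{\bf h}]$ is onto the polynomials of degree at most $K$, modulo monomials of weight larger than $\om$. Each degree $k$ can be treated separately. Following the symbolic method of \cite{GD75}, we identify $z_{j_1} \cdots z_{j_k}$ with the symmetrization of $\la_1^{j_1-1} \cdots \la_k^{j_k-1}$. Weight then becomes total degree, and the polynomials of weight at most $\om$ correspond to all symmetric polynomials of degree at most $\om$. Modulo degree $N$, the derivation $\mathcal{D}$ becomes multiplication by $\la_0 = \la_1 + \ldots + \la_k$. Since $\cP_0[{\bf h}] = \sum_j \mathcal{D}^{N-j}\cX_j$, it follows from (\ref{e:generating}) that its part of degree $k$ has symbol
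\[
C_2(\la_0) C_1(\la_1) \cdots C_1(\la_k) \int h_k(x) \, v(x,\la_0) v(x,\la_1) \cdots v(x,\la_k) \, dx,
\]
modulo degree $\om + 1$. The prefactor is an invertible symmetric power series and can be ignored. The range of the map is a subspace of a finite-dimensional space and is thus closed, so that we may take for $h_k$ any combination of point masses at the $x_l$.

Let us first treat $\la_0$ as an independent variable. By Lemma \ref{l:spec}(ii), the $(k+1)$-th tensor powers of the jets of $v(x_l,\cdot)$ span the symmetric tensors. Hence the integral yields every symmetric polynomial in $\la_0, \ldots, \la_k$ of degree at most $\om$. Under the substitution $\la_0 = \la_1 + \ldots + \la_k$, the $j$-th power sum of $\la_0, \ldots, \la_k$ becomes $p_1^j + p_j$, where $p_j = \la_1^j + \ldots + \la_k^j$. These generate $p_1$ (take $j=1$) and thus all $p_j$. The substitution is therefore onto the symmetric polynomials in $\la_1, \ldots, \la_k$, degree by degree, which proves the claim.

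By continuity, ${\bf h} \mapsto \cP_\de[{\bf h}]$ modulo weight larger than $\om$ has a uniformly bounded right inverse, with values in a fixed finite-dimensional space. We apply it to $\de^N P(z_1, z_2/\de, \ldots, z_N/\de^{N-1})$, whose coefficients are $\cO(\de^{N-\om}) = \cO(\de^{\om+1})$. The remaining monomials have coefficients of size $\cO(\de^{\om+1})$ and weight at least $\om+1$. They contribute $\cO(\de^{2\om+2}) = \cO(\de^{N+1})$ to (\ref{e:onto}). \hfill $\Box$

\section{From the reduced flows to the full system}
\label{s:Red}

\subsection{The reaction terms and the invariant manifold}

Since $\Va$ is strictly monotone, there are smooth functions $\hat{a} \geq 1$, $\hat{b}$ and $H$ with
\[
\hat{a}(\Va(x)) = \al(x), \qquad \hat{b}(\Va(x)) = \be_\de(x), \qquad H(\Va(x),w) = \chi(w) \sum_{k=0}^K h_k(x) w^k,
\]
such that $\hat{a} - 1$, $\hat{b}$ and $H$ vanish for $V \notin (0,\Va(1))$. Here ${\bf h}$ is given by Lemma \ref{l:onto}, and $\chi \in C_c^\infty(\RR)$ is a cut-off that equals 1 on the bounded, $\de$-independent, range of $w$ that occurs below. We set
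\beq
\label{d:FG}
F = \tau \theta \, \hat{a}(V)(V-U), \qquad G = V - V^3 + \rho (1+V)^2 + \theta \, \hat{b}(V)(U-V) + \mu H\Big(V, \frac{U-V}{\mu}\Big).
\eeq
For fronts $\rho = 0$. For pulses, $\rho = \cO(\de^{N+1})$ is specified in section \ref{ss:pulses}. In both cases, $V_0'' + V_0 - V_0^3 + \rho(1+V_0)^2 = 0$.

The parameters are chosen in the order $\theta$, $\de$, $\mu$, each sufficiently small, and $\eps_0 = \mu$. Clearly, $\|G - (V-V^3)\|_{C^1([-2,2]^2)} = \cO(\theta) + \cO(\de^{\om+1})$ is then below $\eta$. As a last step, we replace $\hat{a}$ by a positive polynomial, and $G$ by a polynomial that still vanishes at the limits $W_0(\pm \infty)$. These can be taken as close as we like in $C^{2r+6}$ on $[-2,2]$ and $[-2,2]^2$, respectively.

Let $d = \eps^2/\tau$. We substitute $W(x,t) = (W_0 + \mu Z)(x - \xi(t),t)$, with $Z = (u,v)$ and $\dot{\xi} = \mu s$, and obtain
\beq
\label{e:Z}
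Z_t = L_d Z + s \, (W_0' + \mu Z_x) + \cH(Z) + \cE(Z), \qquad \cH(Z) = (0, H(V_0,u-v)).
\eeq
Here $L_d = L + {\rm diag}(d \, \partial_x^2, 0)$, and $L$ is the linearization about $W_0$ of (\ref{e:RDE}), (\ref{d:FG}) with $\eps = 0$ and $H = 0$. For fronts, this is (\ref{d:L}). The remainder $\cE$ consists of $(d/\mu)(V_0'',0)$, of Taylor remainders of size $\cO(\mu)$, and of $1/\mu$ times the polynomial approximation error. For fixed $\de$, we can thus make $\cE$ arbitrarily small in $C^{r+1}$ as map from a bounded subset of $H^k$ to $H^k$, $2 \leq k \leq r+3$, uniformly in $\eps \in [0,\eps_0]$. In particular, we may and will assume that $\mu$, $d$ and all terms containing $\cE$ are $\cO(\de^{N+2})$.

The terms $\mu s Z_x$ and $d \, u_{xx}$ lose derivatives, while $L$ does not smooth $u$. Since we need a reduction that is uniform in $d \geq 0$, we use the following variant of the center manifold theorems of \cite{Hen81,SSW97}. It is proved in Appendix \ref{a:manifold}.

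\begin{lemma}
\label{l:manifold}
Let $L$ be the sum of ${\rm diag}(0,\partial_x^2)$ and a matrix function whose upper left entry is at most $-\theta$. Let $\Pi$ be a projection such that $I - \Pi$ is a sum of at most $2N+2$ terms $\Phi \langle \Psi, \cdot \rangle$. Assume that the $C^{r+5}$ norm of the matrix and the $H^{r+5}$ norms of the $\Phi, \Psi$ are at most $C_0$, and that $\|e^{t\Pi L}\| \leq C_0 e^{-t/C_0}$ on $\Pi L^2$. For a nilpotent matrix $J$, consider
\beq
\label{e:abstract}
\dot{z} = Jz + p(z,R), \qquad R_t = \Pi\left(L_d + c(z,R)\partial_x\right)R + f(z,R), \qquad R \in \Pi H^2.
\eeq
Suppose that $d \leq \nu_0$, that $p$ and $c$ have $C^{r+1}$ norm at most $\nu_0$ on $\{\|R\|_2 \leq 1\}$, and that $f$ has $C^{r+1}$ norm at most $\nu \leq \nu_0$ as map from $\{\|R\|_k \leq 1\}$ to $\Pi H^k$, $2 \leq k \leq r+3$. If $\nu_0$ is sufficiently small, then (\ref{e:abstract}) has an invariant graph $R = R^\ast(z)$ with
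\[
\|R^\ast\|_{C^r(H^2)} + \sup_z \|R^\ast(z)\|_{r+3} \leq C\nu.
\]
For every solution with $d_0 = \|R(0) - R^\ast(z(0))\|_2$ small, there is a solution on the graph whose distance to it in $H^2$ is at most $Cd_0e^{-t/C}$ for $t \geq 0$. The constants $\nu_0$ and $C$ depend only on $C_0$, $\theta$, $J$, $N$ and $r$.
\end{lemma}

\subsection{Fronts}
\label{ss:fronts}

{\bf Proof of Theorem \ref{t:main}(ii).} We take $A$ and $P$ from Lemma \ref{l:ODE}(ii). Since $W_0' = -\Phi_0$, the condition $z_0(Z) = 0$ determines $\xi$ uniquely for $W$ near the translates of $W_0$. We write $Z = Z_c + R$, with $Z_c = \sum_{j=1}^N z_j \Phi_j$ and $R = \Pi Z$. We consider $z$ in a large ball that does not depend on $\de$ and contains the invariant manifold of (\ref{e:redfront}) in its interior.

Since the $\Psi_j$ are smooth, $z_j(Z_x)$ and $z_j(L_dZ)$ are bounded functionals of $Z \in L^2$. Applying $z_0$ to (\ref{e:Z}) therefore gives $s = z_1 + \cO(\de^{\om+1})$ as a smooth function of $(z,R)$. Applying $z_1, \ldots, z_N$ and $\Pi$ gives (\ref{e:abstract}), with $J = J_0$, $p = \cO(\de)$, $c = \mu s$ and
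\beq
\label{d:f}
f = \Pi\left[\cH(Z) + \cE(Z) + (L_d + \mu s \, \partial_x)Z_c\right] = \cO(\de^{\om+1}).
\eeq
We cut off $p$, $c$ and $f$ outside the ball. By Lemma \ref{l:spec}(i) and continuity in $\de$, there is a $T_0$ such that
\beq
\label{e:T0}
\|e^{T_0L}\Pi\|_{L^2 \to L^2} \leq \tfrac18
\eeq
for all small $\de$. Hence Lemma \ref{l:manifold} applies with constants independent of $\de$, and $R^\ast = \cO(\de^{\om+1})$. Since also $\cH = \cO(\de^{\om+1})$, we have $\cH(Z_c + R^\ast) - \cH(Z_c) = \cO(\de^{N+1})$. The flow on the graph is thus
\beq
\label{e:reduced}
\dot{z} = J_\de z + \cX(z) + \cO(\de^{N+1})
\eeq
in $C^r$. Now let $\zeta = z + Y(z)$, with $Y$ as in (\ref{d:Y}). Both $\cX$ and $Y$ are $\cO(\de^{\om+1})$, so that
\[
\dot{\zeta}_j = \zeta_{j+1} + \cO(\de^{N+1}) \; \; (j < N), \qquad \dot{\zeta}_N = (J_\de \zeta)_N + \cP_\de[{\bf h}](\zeta) + \cO(\de^{N+1}).
\]
Finally, we set $\zeta_j = \de^{j-1}y_j$ and use $\de t$ as time. This multiplies the error in the $j$-th equation by $\de^{-j}$, and differentiation with respect to $y$ does not introduce further negative powers of $\de$. By (\ref{e:onto}), the result is the first order form of (\ref{e:redfront}), up to an error that is $\cO(\de)$ in $C^r$. Moreover, $s = y_1 + \cO(\de)$ in $C^r$.

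By Lemma \ref{l:ODE} and (F1), the flow on the graph realizes $(Q,\vp)$ with observable $s$ for small $\de$. This defines $z(m)$ and $Q_\eps$, and we set $W_m = W_0 + \mu(Z_c + R^\ast)$ and $c_\eps = \mu s$ at $z = z(m)$. The existence statements follow, where injectivity is due to the uniqueness of $(\xi,Z)$. A solution that starts near the family converges exponentially to a solution on the graph by Lemma \ref{l:manifold}, and the latter converges to an orbit $z(m(t))$ by (F1). In particular, it never enters the region in which the cut-off is active. The difference of the speeds decays exponentially as well, so that we can choose $\xi(0)$ in (\ref{e:mxi}) such that the difference of the positions does. Since $\partial_x W_m$ is bounded in $H^2$, the stability estimate follows. \hfill $\Box$

\subsection{Near the heteroclinic limit: pulses}
\label{ss:pulses}

{\bf Proof of Theorem \ref{t:main}(i).} We take $A$, $P$ and $\hsi$ from Lemma \ref{l:ODE}(i), applied to $(Q,-\vp)$. For a function $f$ associated to the front, we write $f^1(x) = f(x+\ell)$ and $f^2(x) = f(\ell - x)$. Likewise, $L^1$ and $L^2$ are the translated and the reflected copy of (\ref{d:L}), while $L$ now is the linearization about the pulse.

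{\bf The interaction of the flanks.} The function $g = 1 + V_\ell = 2\sinh(\sqrt{2}\ell)/(\cosh(\sqrt{2}x) + \cosh(\sqrt{2}\ell))$ satisfies $2(g')^2 = g^2(4 - 4g\coth(\sqrt{2}\ell) + g^2)$. Thus, we have exactly
\[
V_\ell'' + V_\ell - V_\ell^3 + \rho(1+V_\ell)^2 = 0, \qquad \rho = \rho(\ell) = 3(\coth(\sqrt{2}\ell) - 1).
\]
We differentiate this identity with respect to $x$ and to $\ell$. Since $\partial_x V_\ell = q^1 - q^2$ and $\partial_\ell V_\ell = q^1 + q^2$, we obtain
\beq
\label{e:force}
L\Phi_0^1 = -\si \left(0, (1+V_\ell)^2\right), \qquad \si = -\tfrac12 \rho'(\ell) = \frac{3}{\sqrt{2}\sinh^2(\sqrt{2}\ell)}.
\eeq
Let $e_j = -\langle \psi_j, (1+\Va)^2 \rangle$ at $\de = 0$. By (\ref{e:sign}), $e_N > 0$, so that we may define $\ell = \ell(\de)$ by
\beq
\label{d:ell}
\si e_N = \hsi \, \de^{N+1}.
\eeq
Hence $e^{-2\sqrt{2}\ell}$ and $\rho$ are of order $\de^{N+1}$, and $\ell$ is of order $|\log \de|$.

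The difference $L - L^1$ is a multiplication operator whose coefficients, and their derivatives, are $\cO(\rho + \min\{1, e^{-\sqrt{2}(\ell - x)}\})$, and symmetrically for $L - L^2$. We take $\kappa$ in (\ref{e:tails}) sufficiently close to $\sqrt{2}$ and conclude that
\beq
\label{e:cross}
\|(L - L^i)\Phi_j^i\|_k, \quad \|(L - L^i)^\ast \Psi_j^i\|_k, \quad \langle \Psi_j^i, \Phi_{j'}^{i'} \rangle \; = \; \cO(\de^{N+1/2}) \qquad (i \neq i').
\eeq
By inverting the Gram matrix, we correct the $2N+2$ functionals $\langle \Psi_j^i, \cdot \rangle$ by $\cO(\de^{N+1/2})$ to functionals $z_j^i$ that are exactly dual to the $\Phi_j^i$. We now set $\Pi = I - \sum_{i,j} \Phi_j^i z_j^i$. By (\ref{e:cross}), both $(I - \Pi)L\Pi$ and $\Pi L \Phi_j^i$ are $\cO(\de^{N+1/2})$.

{\bf The stable directions.} Let $R \in \Pi L^2$ with $\|R\|_0 = 1$, and let $R_1$ and $R_2$ be its restrictions to $x < 0$ and $x > 0$. Then $\langle \Psi_j^i, R_i \rangle = o(1)$ as $\de \to 0$, so that $\|e^{T_0L^i}R_i\|_0 \leq \frac18 + o(1)$ by (\ref{e:T0}). For $t \leq T_0$, the semigroup $e^{tL^1}$ is uniformly bounded on $L^2$ with weight $e^x$. The part of $e^{tL^1}R_1$ in $x > \ell/2$ is thus $\cO(e^{-\ell/2})$, while $L - L^1 = o(1)$ for $x < \ell/2$. By Duhamel's formula, $e^{T_0L}R_1 = e^{T_0L^1}R_1 + o(1)$, and likewise for $R_2$. Since $(I - \Pi)L\Pi = o(1)$, it follows that $\|e^{T_0\Pi L}R\|_0 \leq \frac14 + o(1)$, uniformly in $R$. This gives the semigroup bound of Lemma \ref{l:manifold}, with $C_0$ independent of $\de$.

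{\bf The reduced flow.} We fix $\xi$ by $z_0^2(Z) = 0$ and write $Z = Z_c + R$, with
\[
Z_c = \frac{X}{\de}\Phi_0^1 + \sum_{i=1}^2 \sum_{j=1}^N z_j^i \Phi_j^i
\]
and $(X,z^1,z^2)$ in a large fixed ball. The large first term does not enter $\cH$, since $w_0 = 0$. Its contributions to the terms with $\mu$, $d$ or $\cE$ are $\cO(\de^{N+1})$, and its contribution to $LZ$ is given exactly by (\ref{e:force}). Since $W_0' = \Phi_0^2 - \Phi_0^1$, applying $z_0^2$ and $z_0^1$ to (\ref{e:Z}) gives
\beq
\label{e:Xdot}
s = -z_1^2 + \cO(\de), \qquad \dot{X} = \de\left(z_1^1 + z_1^2 + \cO(\de)\right).
\eeq
Estimate (\ref{d:f}) remains valid, because $\Pi L Z_c = \cO(\de^N\sqrt{\ell})$ and $N \geq \om + 2$. Thus, Lemma \ref{l:manifold} applies with $J = {\rm diag}(0,J_0,J_0)$, and again $R^\ast = \cO(\de^{\om+1})$.

The term $\cH(Z_c)$ is supported within a bounded distance of $x = \pm \ell$. Near each flank, the contributions of the other flank to $V_0$, to $u-v$ and to the functionals are $\cO(\de^{N+1/2})$. Together with (\ref{e:force}), (\ref{d:ell}) and (\ref{e:cross}), this shows that (\ref{e:reduced}) is replaced by
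\[
\dot{z}_j^i = (J_\de z^i)_j + \cX_j(z^i) + \de^N \hsi \left(\frac{e_j}{e_N} + o(1)\right) X + \cO(\de^{N+1/2}), \qquad i = 1,2, \quad 1 \leq j \leq N,
\]
in $C^r$. We apply the transformations of section \ref{ss:fronts} to $z^1$ and $z^2$ separately. The term with $X$ becomes $\cO(\de^{N-j})$ for $j < N$, and $(\hsi + o(1))X$ for $j = N$. In combination with (\ref{e:Xdot}), we thus obtain (\ref{e:redpulse}), up to an error that is $o(1)$ in $C^r$ as $\de \to 0$.

Finally, $\int (1+V_\ell) q^1 dx \to 2$, so that on the graph
\[
\frac{\de}{\mu}\left(\mathcal{W}(W_0 + \mu Z) - \mathcal{W}(W_0)\right) = \frac{\de}{2}\int (1+V_\ell) v \, dx + \frac{\de \mu}{4} \int v^2 dx = -X + o(1)
\]
in $C^r$. Since (\ref{e:redpulse}) realizes $(Q,\vp)$ with observable $-X$, the proof is completed by (F1), exactly as in section \ref{ss:fronts}. \hfill $\Box$

\section{Discussion}
\label{s:Disc}

We have shown that the scalar character of slow patterns is a property of their profiles only: with one additional component, a slow pulse can be stable, and pulses and fronts can carry dynamics of any finite dimension. We end with some comments on the scope of these results.

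\subsection{Observations}
\label{ss:Obs}

{\bf The zeroes of $Q$.} At a rest point of (\ref{e:redpulse}), the characteristic polynomial has the form $\la A_1 A_2 - \hsi(A_1 + A_2)$, with $A_1$ and $A_2$ real and monic of degree $N$. At the largest real root of $\la A_1 A_2$ we have $A_1, A_2 \geq 0$, so that the polynomial is non-positive there. Hence it has a root $\la \geq 0$, and (\ref{e:redpulse}) cannot realize a vector field with a hyperbolic sink. Some condition on the zeroes of $Q$ is thus necessary in Lemma \ref{l:ODE}(i). We do not know whether saddles can be allowed.

{\bf The size of the effects.} The reaction terms are constructed from $(Q,\vp)$, and their degrees are large. The oscillations are slow and small, and the basin of attraction that we obtain is small. None of $F$, $G$, $\de$ and $\mu$ depends on $\eps$, so that the effects do not disappear as $\eps \to 0$. In the fast spatial variable $x/\eps$, the speeds are $\cO(\mu/\eps)$. This ranges from the $\cO(1)$ scaling of \cite{Doe22} at $\eps = \eps_0$ to the large speeds proposed for further study in its section 4.1.

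\subsection{Projects}

{\bf Explicit models.} Theorem \ref{t:main} does not decide what happens in a given model, such as the dryland and savanna systems that motivated \cite{Doe22}. Formula (\ref{d:E}) indicates what to look for. The residues $b_j^0$ alternate in sign, which corresponds to sign changes of $F_VG_U$ along the front, at places where the relaxation rates $-F_U$ differ.

{\bf Periodic and planar patterns.} It is natural to ask whether the mechanism of Lemma \ref{l:ODE} can also stabilize an infinite array of slow fronts, or a slow spot in $\RR^2$. In both cases, infinitely many modes have to be taken into account. The present results make no claim about stability against transverse perturbations.

\appendix

\section{The proof of Lemma \ref{l:manifold}}
\label{a:manifold}

{\bf The linear estimate.} Let $c(t)$ be continuous with $|c| \leq \nu_0$, and consider
\beq
\label{e:lin}
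R_t = \Pi(L_d + c(t)\partial_x)R.
\eeq
This is a bounded perturbation of diffusion and translation, so that it is well-posed in $\Pi H^k$. We claim that there are $C, \ga > 0$ such that
\beq
\label{e:lindecay}
\|R(t)\|_k \leq Ce^{-\ga t}\|R(0)\|_k, \qquad 2 \leq k \leq r+3.
\eeq
We combine a damping estimate with Duhamel's formula, as in \cite{MZ04}. In the $H^k$ energy identity, the transport term drops out and the term with $d$ is non-positive. The operator $(I - \Pi)(L_d + c\,\partial_x)$ is bounded from $L^2$ to $H^k$. For $R = (u,v)$ we thus obtain
\[
\tfrac12 \tfrac{d}{dt}\|R\|_k^2 \leq -\theta\|u\|_k^2 - \|v_x\|_k^2 + C\|R\|_k\left(\|u\|_{k-1} + \|v\|_k\right),
\]
and by interpolation $\frac{d}{dt}\|R\|_k^2 \leq -\theta\|R\|_k^2 + C\|R\|_0^2$. On the other hand,
\[
\|R(t)\|_0 \leq C_0e^{-t/C_0}\|R(0)\|_0 + C\nu_0\int_0^t e^{-(t-t')/C_0}\|R(t')\|_2 \, dt'.
\]
Let $0 < \ga < \min\{\theta/2, 1/C_0\}$, and let $m_k$ be the supremum of $e^{\ga t}\|R(t)\|_k$ over a bounded time interval. The two inequalities give $m_k \leq C(\|R(0)\|_k + m_0)$ and $m_0 \leq C\|R(0)\|_0 + C\nu_0m_k$. For small $\nu_0$, this proves (\ref{e:lindecay}).

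{\bf The invariant graph.} Let $\mathcal{S}$ be the set of maps $z \mapsto S(z) \in \Pi H^{r+3}$ that are, for each $j = 0, \ldots, r+1$, of class $C^j$ into $H^{r+3-j}$, with $j$-th derivative bounded by 1 in that space. For $S \in \mathcal{S}$, let $z(t)$ solve $\dot{z} = Jz + p(z,S(z))$ with $z(0) = z^0$. Set $\ga' = \ga/(2r+4)$. Since $J$ is nilpotent and $\nu_0$ is small, the $j$-th derivative of $z(t)$ with respect to $z^0$ is $\cO(e^{j\ga'|t|})$ for $1 \leq j \leq r+1$.

We evaluate $c$ and $f$ along $(z(t),S(z(t)))$. By (\ref{e:lindecay}), the resulting linear equation for $R$ has a unique bounded solution on $t \leq 0$, and $\|R(t)\|_{r+3} \leq C\nu$. We define $(\mathcal{T}S)(z^0) = R(0)$. The $j$-th derivative $\partial^jR$ with respect to $z^0$ solves (\ref{e:lin}) with a source that consists of $\partial^jf$ and of terms $(\partial^{j-i}c)\,\Pi\,\partial_x\partial^iR$ with $i < j$. By induction, this source is $\cO(\nu e^{j\ga'|t|})$ in $H^{r+3-j}$. Since $j\ga' < \ga/2$, the same bound holds for $\partial^jR$, and the same estimate for difference quotients justifies the differentiation. Hence $\mathcal{T}$ maps $\mathcal{S}$ into itself, with all bounds improved to $C\nu$.

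For two maps $S$ and $\tilde{S}$, the difference $R - \tilde{R}$ solves (\ref{e:lin}) with source $(c - \tilde{c})\Pi\partial_x\tilde{R} + f - \tilde{f}$. In $H^2$, this source is at most $C\nu e^{\ga'|t|}\sup\|S - \tilde{S}\|_2$. Thus $\mathcal{T}$ is a contraction for the supremum norm with values in $H^2$, and its iterates converge to a map $R^\ast$. By interpolation they converge in $C^r(H^2)$, and the $H^{r+3}$ bound survives by weak compactness. The contraction estimate only uses that the maps are Lipschitz into $H^2$ and bounded in $H^3$, so that $R^\ast$ is a fixed point. Its graph is therefore invariant.

{\bf Attraction.} For a solution of (\ref{e:abstract}), let $\hat{R} = R - R^\ast(z)$. Subtracting the equation that expresses the invariance of the graph gives
\[
\hat{R}_t = \Pi(L_d + c(z,R)\partial_x)\hat{R} + [c]\,\Pi\partial_xR^\ast + [f] - dR^\ast[p],
\]
where $[c] = c(z,R) - c(z,R^\ast(z))$, and similarly for $f$ and $p$. The last three terms are $\cO(\nu\|\hat{R}\|_2)$ in $H^2$. By (\ref{e:lindecay}) and Gronwall's inequality, $\|\hat{R}(t)\|_2 \leq Cd_0e^{-\ga t/2}$, and in particular the solution remains in $\{\|R\|_2 \leq 1\}$. Hence $\dot{z} = Jz + p^\ast(z) + [p]$, with $p^\ast(z) = p(z,R^\ast(z))$ and $[p] = \cO(d_0e^{-\ga t/2})$. The equation
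\[
\hat{z}(t) = -\int_t^\infty e^{(t-t')J}\left(p^\ast(z + \hat{z}) - p^\ast(z) - [p]\right)(t') \, dt'
\]
defines a contraction in the norm $\sup_{t \geq 0}e^{\ga t/2}|\hat{z}(t)|$, and its solution is $\cO(d_0e^{-\ga t/2})$. Then $(z + \hat{z}, R^\ast(z + \hat{z}))$ is the required solution on the graph. \hfill $\Box$

\end{document}
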